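\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short construction of Langlands--Shahidi gamma factors in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girsch and Kurinczuk have attached Langlands--Shahidi gamma factors to co-Whittaker representations over general coefficient rings. Their denominators come from the finiteness theorem for integral Hecke algebras, which rests on the work of Fargues and Scholze. We give a short proof of their theorem, in the same generality, that obtains the denominators from the leading term of a complex Whittaker function, measured with a valuation of $\CC$.
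\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Co-Whittaker representations}
Let $F$ be a non-archimedean local field, of any characteristic, with residue characteristic $p$ and residue cardinality $q$. Let $G$ be the group of $F$-points of a quasi-split connected reductive group. Fix a Borel subgroup $TU$, a pinning $\Xi$, and a non-trivial character $\psi$ of $F$. They determine a non-degenerate character $\Psi$ of $U$. Let $R_0\subset\CC$ be the ring generated by $q^{-1/2}$, the values of $\psi$ and, if $G$ is not split, $\sqrt{-1}$.

Let $P=MN$ be a maximal standard parabolic subgroup, and let $r=\bigoplus_{i=1}^m r_i$ be the adjoint representation of ${}^LM$ on ${}^L\mathfrak n$, with its usual grading. For a generic complex representation $\pi$ of $M$, Shahidi \cite{Sh90} and Lomel\'i \cite{Lom} define rational functions $\gamma_{Sh}(X,\pi,r_i,\psi)$ of $X=q^{-s}$. To study congruences between these functions, one wants them for families of representations.

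The appropriate families go back to Helm \cite{Helm}. Let $R$ be a commutative $R_0$-algebra. A smooth $R[M]$-module $\rho$ of bounded depth is \emph{co-Whittaker} if $\Hom_M(\cInd_{U\cap M}^M\Psi,\rho)$ is free of rank one over $R$ and the images of its elements span $\rho$. It \emph{dominates} each of its co-Whittaker quotients. The factors will lie in
\[\cK_R=\cS_R^{-1}R[X^{\pm1}],\]
where $\cS_R$ is the set of Laurent polynomials whose highest and lowest coefficients are units.

\subsection{Langlands--Shahidi gamma factors in families}
We reprove the main theorem of \cite{GK}. In the statement, $\MM$ is the intertwining operator on the representation induced from the universal twist of $\rho$, and $\Omega,\Omega'$ are the Whittaker functionals on its source and target. All three are constructed below.

\begin{thm}[Girsch--Kurinczuk]\label{main}
To every co-Whittaker representation $\rho$ of $M$ over an $R_0$-algebra $R$ one can attach units
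\[D(X,\rho),\ \gamma(X,\rho,r_i,\psi)\in\cK_R^\times\qquad(1\le i\le m),\]
depending only on the isomorphism class of $\rho$, with the following properties.
\begin{enumerate}
\item $D(X,\rho)$ is the inverse local coefficient: $\Omega'\circ\MM=D(X,\rho)\,\Omega$.
\item
\begin{enumerate}
\item If $\alpha\colon R\to R'$ is a morphism of $R_0$-algebras, then $\gamma(X,\rho\otimes_\alpha R',r_i,\psi)=\alpha(\gamma(X,\rho,r_i,\psi))$.
\item If $R=\CC$ and $\rho$ has generic cosocle $\rho_{gen}$, then $\gamma(X,\rho,r_i,\psi)=\gamma_{Sh}(X,\rho_{gen},r_i,\psi)$.
\item If $\rho$ dominates $\rho'$, then $\gamma(X,\rho,r_i,\psi)=\gamma(X,\rho',r_i,\psi)$.
\end{enumerate}
\item We have $\gamma(X,\rho,r_i,\psi)\,\gamma(q^{-1}X^{-1},\rho,\overline{r_i},\psi^{-1})=1$ and
\[D(X,\rho)^{-1}=\lambda(w_0,\psi)^{-1}\prod_{i=1}^m\gamma(X^i,\rho,r_i,\psi).\]
\end{enumerate}
\end{thm}

Here $\overline{r_i}$ belongs to the opposite parabolic subgroup, and $\lambda(w_0,\psi)\in R_0^\times$ is the usual product of Langlands constants.

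\subsection{Denominators}
The difficulty is to find a denominator in $\cS_R$. In \cite{GK} it is supplied by the intertwining operators of Moss and Trias \cite{MT}. These depend on the finiteness of integral Hecke algebras over their centres \cite{DHKMf,DHKMb}, and through it on Fargues--Scholze \cite{FS}.

We replace this chain by Proposition~\ref{key}, which says that the exponents of a generic representation are integral over the endomorphism ring of the Gelfand--Graev representation. If they were not, some valuation of $\CC$ would make the Whittaker functions of a lattice integral and one exponent large. The coefficient of the largest exponent would then be extremely small. But this coefficient is a product of inverse local coefficients of smaller Levi subgroups, and the theorem for those subgroups gives its size.

The rest of the proof is also shorter. We embed the universal family in a finite sum of irreducible complex representations, and transport identities by exact functors. No Noetherian model is needed, and base change and dominance require no calculation with integrals.

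Besides the decomposition by depth, we quote one theorem about representations over $R_0$: the Gelfand--Graev representation is finitely generated and projective in bounded depth. For $p$-adic $F$, Hansen \cite[Appendix A]{Han} deduces this from the complex theory and Rodier's compact approximation, so our proof is independent of \cite{FS}. In positive characteristic we take it from \cite[Corollary 5.12]{DHKMb}, as \cite{GK} does, and make no claim about the dependencies of that reference.

\subsection{Earlier work}
Specializing from a universal co-Whittaker module is the method of Helm \cite{Helm} and Moss \cite{Moss}. The passage from local coefficients to gamma factors in Section~\ref{secgamma} is Shahidi's induction, used as in \cite{GK}. Constructing an intertwining operator from a polynomial that kills part of a Jacquet module is Bernstein's method; see \cite[IV.1]{Wal}, \cite{Dat05} and \cite{MT}. Lemma~\ref{embed} is a variant of an embedding used in \cite{DHKMf}. The proof of Proposition~\ref{key} draws on the asymptotics of Casselman and Shalika \cite{CS}, and on Dat's idea \cite{Dat05} of ordering exponents by a non-archimedean valuation. Its conclusion is a relative of \cite[Corollary 1.6]{DHKMf}.

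\section{Preliminaries}

\subsection{Notation}
Let $A$ be the maximal split torus of $T$, let $W$ be its Weyl group, and let $\varpi$ be a uniformizer. A standard Levi subgroup $M$ inherits a pinning. We write $A_M$ for its split centre, $W_M$ for its Weyl group, and $M^\circ$ for the subgroup generated by its compact subgroups. Representations are smooth, the parabolic functors $i_P$ and $r_P$ are normalized, and $\omega_\sigma$ is the central character of $\sigma$. Unipotent groups carry the measures attached to $(\Xi,\psi)$, so their compact open subgroups have volume in $R_0^\times$.

For an $R_0[M]$-module $V$ put $\Wh(V)=V_{U\cap M,\Psi}$, and write $[u]$ for the class of $u\in V$. The functor $\Wh$ is exact. An irreducible complex representation $\pi$ is \emph{generic} if $\Wh(\pi)\ne0$, and then $\Wh(\pi)$ is a line.

In this section $P=MN$ is any standard parabolic subgroup. When $P$ is maximal, let $e$ be the pairing of the sum of the absolute roots in $N$ with an absolute simple coroot outside $M$, and put $\nu=-e^{-1}\log_q\delta_P\colon M\to e^{-1}\ZZ$. The \emph{universal twist} of $V$ is $V_X=V[X^{\pm1/e}]$, with the action of $M$ multiplied by $X^\nu$.

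\subsection{Whittaker functionals on parabolic inductions}
Let $w_0=w_\ell w_\ell^M$ be the product of the longest elements of $W$ and $W_M$, and let $w$ be its Langlands--Shelstad representative. Let $P'=M'N'$ be the standard parabolic subgroup with $M'=wMw^{-1}$. Put
\[I(V)=i_P^G(V),\qquad I'(V)=i_{P'}^G({}^wV),\]
and let $I^\circ(V)\subset I(V)$ consist of the functions supported in the open cell $Pw^{-1}N'$. Conjugation by $w$ respects the pinnings of $M$ and $M'$, so $\Wh({}^wV)=\Wh(V)$. The following is the argument of Rodier and of \cite[\S1]{CS}.

\begin{lemma}\label{whit}
The map $\Omega(f)=\int_{N'}[f(w^{-1}n)]\Psi^{-1}(n)\,dn$ on $I^\circ(V)$ extends uniquely to a $(U,\Psi)$-equivariant map $\Omega\colon I(V)\to\Wh(V)$. It induces a natural isomorphism $\Wh(I(V))\simeq\Wh(V)$, and each $\Omega(f)$ is a finite $R_0$-linear combination of classes $[f(g)]$, $g\in G$.
\end{lemma}

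\begin{proof}
As a $U$-module, $I^\circ(V)=\cInd_{U\cap M'}^U({}^wV)$, so the integral identifies its $(U,\Psi)$-coinvariants with $\Wh(V)$. Likewise, another cell $PxU$ contributes the $\Psi$-coinvariants of $V$ under $U\cap x^{-1}Px$. Since this cell is not open, $x^{-1}Nx$ contains a simple root subgroup. That subgroup acts trivially on $V$, while $\Psi$ takes a value $\zeta\neq1$ on it. As $1-\zeta\in R_0^\times$, the contribution vanishes. Thus $(I/I^\circ)_{U,\Psi}=0$. Equivalently, the $\Psi$-average of any $f$ over a large compact open subgroup of $U$ lies in $I^\circ(V)$. All the assertions follow.
\end{proof}

The same construction for $P'$ gives $\Omega'\colon I'(V)\to\Wh(V)$.

\subsection{Jacquet modules of parabolic inductions}\label{secjac}
The map $f\mapsto\int_{N'}f(w^{-1}n)\,dn$ identifies $r_{P'}I^\circ(V)$ with ${}^wV$. We obtain an exact sequence of $M'$-modules
\begin{equation}\label{seq}
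0\longrightarrow{}^wV\longrightarrow r_{P'}I(V)\longrightarrow\partial(V)\longrightarrow0,
\end{equation}
where the functor $\partial$ is exact and commutes with direct sums. Choose a cocharacter $\mu$ of $A_{M'}$ that is positive on the roots in $N'$, and put
\[a=\mu(\varpi),\qquad a_0=w^{-1}aw\in A_M.\]
Then $a^kna^{-k}\to1$ as $k\to\infty$, uniformly for $n$ in a compact subset of $N'$.

\begin{lemma}\label{exp}
Let $\tau$ be an irreducible complex representation of $M$ with supercuspidal support $(L,\sigma)$, where $L$ is standard. Then $\partial(\tau)$ has a finite filtration on whose graded pieces $a$ acts by scalars $\omega_\sigma(x^{-1}ax)$, with $x\in W\smallsetminus W_{M'}w_0$ and $x^{-1}ax\in A_L$. If $P$ is maximal, the same holds for $\partial(\tau_X)$, with the scalars $\omega_\sigma(x^{-1}ax)X^{\nu(x^{-1}ax)}$.
\end{lemma}

\begin{proof}
The geometric lemma \cite[2.12]{BZ} filters $\partial$ by the double cosets $W_{M'}xW_M$ other than $W_{M'}w_0=w_0W_M$. On the piece indexed by a minimal representative $x$, the element $a$ acts through the action of $x^{-1}ax$ on the Jacquet module of $\tau$ for the Levi subgroup $M\cap x^{-1}M'x$, in which $x^{-1}ax$ is central. This Jacquet module has finite length, and the supercuspidal supports of its constituents are $W_M$-conjugate to $(L,\sigma)$. Jacquet functors commute with the twist by $X^\nu$.
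\end{proof}

Let $\xi$ be a homomorphism from $A$ to a totally ordered $\QQ$-vector space, and write $\xi(\alpha^\vee)$ for $\xi(\alpha^\vee(\varpi))$. Call $\xi$ \emph{$P$-positive} if $\xi(\alpha^\vee)$ is zero for the simple roots of $M$ and positive for the other simple roots. For example, $\nu$ is $P$-positive when $P$ is maximal.

\begin{lemma}\label{ineq}
If $\xi$ is $P$-positive, then $\xi(x^{-1}ax)>\xi(a_0)$ for all $x\in W\smallsetminus W_{M'}w_0$. If also $\xi(A_G)=0$, then $\xi(a_0)\le0$.
\end{lemma}

\begin{proof}
The cocharacter $\mu_0=w_0^{-1}\mu$ is antidominant, so $x^{-1}\mu-\mu_0$ is a non-negative combination of simple coroots. Suppose that only coroots of $M$ occur. Then this difference is orthogonal to $\mu_0$ for a $W$-invariant inner product. It vanishes because $x^{-1}\mu$ and $\mu_0$ have the same length, and so $x\in W_{M'}w_0$. The second assertion follows from the first, since $\sum_{x\in W}x^{-1}\mu$ is a cocharacter of $A_G$.
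\end{proof}

\subsection{Complex local coefficients and gamma factors}
Let $\tau$ be a generic representation of $M$ at which the standard intertwining operator $\MM\colon I(\tau)\to I'(\tau)$ is regular. It satisfies
\begin{equation}\label{int}
(\MM f)(1)=\int_{N'}f(w^{-1}n)\,dn\qquad(f\in I^\circ),
\end{equation}
and the inverse local coefficient $D(\tau)\in\CC$ is defined by $\Omega'\circ\MM=D(\tau)\Omega$. Twisting $\tau$ by an unramified character of $G$ does not change $D(\tau)$.

Say that a supercuspidal pair $(L,\sigma)$ of $G$ is \emph{in general position} if it induces irreducibly, and all the standard intertwining operators attached to its conjugates are regular. For any $\sigma$, this holds for the twists $\sigma\chi$ with $\chi$ in a non-empty Zariski open set of unramified characters \cite[IV.1--IV.2]{Wal}.

We quote four results. The first is multiplicativity \cite[Proposition 3.2.1]{Sh81}, \cite[\S2]{Lom}, which comes from factoring $\MM$ into operators of corank one.
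\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Let $\tau$ be induced to $M$ from a standard generic supercuspidal pair $(L,\sigma)$ in general position in $G$. Then $D(\tau)=\prod_jD(\sigma_j)$. Here $(L_j,\sigma_j)$ is a generic $W$-conjugate of $(L,\sigma)$, and $D(\sigma_j)$ is formed in a standard Levi subgroup $M_j$ of which $L_j$ is a maximal standard Levi subgroup. The simple root of $M_j$ outside $L_j$ corresponds, under the conjugation, to a root in $N$.
\end{enumerate}
For the others, let $P$ be maximal and $\pi$ generic, and define $D(X,\pi)$ by $D(q^{-s},\pi)=D(\pi\otimes q^{-s\nu})$. They are the complex inputs of \cite{GK}; see \cite[Theorem 3.5]{Sh90}, \cite{Art} and \cite{Lom}, with the normalizations of \cite[\S2.6]{AGIKMS}.
\begin{enumerate}[label=(C\arabic*),resume]
\item\label{C2} $D(X,\pi)^{-1}=\lambda(w_0,\psi)^{-1}\prod_{i=1}^m\gamma_{Sh}(X^i,\pi,r_i,\psi)$ in $\CC(X)^\times$.
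\item\label{C3} $\gamma_{Sh}(X,\pi,r_i,\psi)\,\gamma_{Sh}(q^{-1}X^{-1},\pi,\overline{r_i},\psi^{-1})=1$. The second factor is attached to the opposite parabolic subgroup, which has the same $m$, and to a pinning that together with $\psi^{-1}$ gives the same character of $U\cap M$.
\item\label{C4} For $i\ge2$, the pinned group $M$ is a maximal Levi subgroup of another quasi-split group whose adjoint representation $\bigoplus_{j=1}^{m'}r'_j$ has $m'<m$ and $r_1'=r_i$. The factors $\gamma_{Sh}$ for $r'_1$ and $r_i$ agree.
\end{enumerate}

\section{Co-Whittaker representations}\label{secco}

\subsection{The Gelfand--Graev representation}
The category of $R_0[M]$-modules decomposes by depth \cite[Appendix A]{Dat09}. Fix a bound on the depth. Let $\Gamma$ and $\Gamma^-$ be the corresponding summands of $\cInd_{U\cap M}^M\Psi$ and $\cInd_{U\cap M}^M\Psi^{-1}$, with coefficients in $R_0$. Let $\Pi$ be the set of generic complex representations of $M$ within the bound, and put
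\[E=\End_{R_0[M]}(\Gamma).\]
We use the following two facts, for both $\Gamma$ and $\Gamma^-$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\Gamma$ is finitely generated and projective \cite[Appendix A]{Han}, \cite[Corollary 5.12]{DHKMb}.
\item\label{G2} $\End_{\CC[M]}(\Gamma_\CC)$ is the product $Z$ of the centres of the Bernstein components in which $\Gamma_\CC$ is non-zero \cite{BH}.
\end{enumerate}
Thus $E=\{z\in Z:z\Gamma\subset\Gamma\}$ is commutative. The group $A_M$ acts on $\Gamma$ through $E^\times$.

If $\rho$ is co-Whittaker over $R$ and lies within the bound, then $E$ acts on $\Hom_M(\Gamma,\rho)\simeq R$ through a morphism $f_\rho\colon E\to R$, and $\rho$ is a quotient of $\Gamma\otimes_{E,f_\rho}R$. By \ref{G1}, $\Hom_M(\Gamma,-)$ commutes with extension of scalars and preserves surjections. Hence $\rho\otimes_\alpha R'$ is co-Whittaker, and
\begin{equation}\label{frho}
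f_{\rho\otimes_\alpha R'}=\alpha\circ f_\rho,\qquad f_\rho=f_{\rho'}\ \text{ if $\rho$ dominates $\rho'$}.
\end{equation}

\begin{lemma}\label{dual}
Within the depth bound, the functor $\Wh$ is represented by a finitely generated projective $R_0[M]$-module $\Gamma'$. The module $\Gamma'_\CC$ meets the same Bernstein components as $\Gamma_\CC$, and the action of $Z$ identifies $E$ with $\End(\Gamma')$. In particular, $\Wh(\Gamma')$ is free of rank one over $E$.
\end{lemma}

\begin{proof}
Pair $\Gamma_\CC$ with $\Gamma^-_\CC$ by integration over $(U\cap M)\backslash M$, using measures that give open pro-$p$ subgroups volume in $p^\ZZ$. The adjoint of an element $z$ of the Bernstein centre is its image $z^\vee$ under inversion, and the depth projector is self-adjoint. Testing against functions of small support shows that the pairing is non-degenerate, and that each of $\Gamma,\Gamma^-$ is exactly the set of vectors pairing into $R_0$ with the other. So $z$ kills (respectively, preserves) $\Gamma$ if and only if $z^\vee$ kills (respectively, preserves) $\Gamma^-$. By \ref{G2}, $\End(\Gamma^-)=E^\vee$.

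Now $\Wh(V)=(\Gamma^-\otimes V)_M$. By \ref{G1} this is $\Hom_M(\Gamma',V)$, where $\Gamma'$ is the dual of $\Gamma^-$ over the Hecke algebra, and $\End(\Gamma')=\End(\Gamma^-)^{op}$. Under this identification $z$ corresponds to $z^\vee$, because $1\otimes z=z^\vee\otimes1$ on $(\Gamma^-\otimes V)_M$ for complex $V$.
\end{proof}

For $p$-adic $F$ one even has $\Gamma'\simeq\Gamma$ \cite[Appendix A]{Han}, but we do not need this.

\subsection{Complex points}
Each $\pi\in\Pi$ is a quotient of $\Gamma'_\CC$, and $E\subset Z$ acts on it by a character $f_\pi\colon E\to\CC$.

\begin{lemma}\label{embed}
The $E[M]$-module $\Gamma\oplus\Gamma'$ embeds in a finite sum $\pi_1\oplus\dots\oplus\pi_h$, where each $\pi_k\in\Pi$ is induced from a supercuspidal pair in general position.
\end{lemma}

\begin{proof}
Choose a standard pair $(L,\sigma)$ for each of the finitely many components met by $\Gamma'_\CC$, and write $i$ for induction from $L$ to $M$. Each of these components contains a generic representation, so $\sigma$ is generic by Lemma~\ref{whit}.

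Let $0\ne\varphi\in\Gamma\oplus\Gamma'$. This module embeds in a sum of copies of the Hecke algebra, and irreducible complex representations separate the elements of that algebra. So $\varphi$ has non-zero image under a map to a subquotient of some $i(\sigma\chi_0)$. By projectivity the map lifts to $i(\sigma\chi_0)$, and then to $i(\sigma\otimes\CC[L/L^\circ])$. Hence $\varphi$ has non-zero image in $i(\sigma\chi)$ for all unramified $\chi$ outside a proper Zariski closed set.

There are countably many $\varphi$, and a complex torus is not a countable union of proper Zariski closed sets. For each $(L,\sigma)$ we can therefore choose $\chi$ outside all of its exceptional sets, with $\sigma\chi$ in general position. Bases of the finite-dimensional spaces $\Hom_M(\Gamma\oplus\Gamma',i(\sigma\chi))$ give the embedding. It is $E$-linear because $E$ acts through the Bernstein centre.
\end{proof}

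In particular, an element of $E$, or of $\cK_E$, is determined by its images under the $f_\pi$, $\pi\in\Pi$.

\begin{lemma}\label{cusp}
Let $\sigma\in\Pi$ be supercuspidal, and let $\cO$ be a valuation ring of $\CC$ containing $R_0$ and $\omega_\sigma(A_M)$. Then $f_\sigma(E)\subset\cO$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\cO$-span of the image of a non-zero map $\Gamma'\to\sigma$. It is stable under $f_\sigma(E)$, and is generated over $\cO[M]$ by finitely many vectors $u$. Choose an open pro-$p$ subgroup $K$ with $\Lambda^K\neq0$, and let $e_K$ be its idempotent. The locally constant functions $g\mapsto e_Kgu$ have compact support modulo $A_M$, so $\Lambda^K$ is a finitely generated $\cO$-module. Hence $f_\sigma(E)$ is integral over $\cO$, which is integrally closed.
\end{proof}

\section{Local coefficients and gamma factors in families}

We keep the notation of Section~\ref{secco} and prove the universal form of the theorem.

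\begin{thm}\label{univ}
Whenever $M$ is the Levi factor of a maximal standard parabolic subgroup $P$ of a quasi-split group $G$, there are units $D,\gamma_1,\dots,\gamma_m\in\cK_E^\times$ such that
\[f_\pi(D)=D(X,\pi),\qquad f_\pi(\gamma_i)=\gamma_{Sh}(X,\pi,r_i,\psi)\qquad\text{for all }\pi\in\Pi.\]
\end{thm}

We argue by induction on the semisimple $F$-rank of $M$. So we assume the theorem, for every depth bound, with $M$ replaced by any of its proper standard Levi subgroups. If $M$ is a torus, nothing is assumed.

\subsection{A key integrality statement}

\begin{proposition}\label{key}
Let $\pi\in\Pi$ be induced from a supercuspidal pair $(L,\sigma)$ in general position. Then every element of $\omega_\sigma(A_L)$ is integral over $f_\pi(E)$.
\end{proposition}

\begin{proof}
The integral closure of $f_\pi(E)$ in $\CC$ is the intersection of the valuation rings containing it. Let $\cO$ be one of them, with surjective valuation $v\colon\CC^\times\to\Theta$. The group $\Theta$ is a totally ordered $\QQ$-vector space, so $v\circ\omega_\sigma|_{A_L}$ extends uniquely to a homomorphism $\xi\colon L/L^\circ\to\Theta$. We must show that $\xi=0$. We know that $\xi(A_M)=0$, since $A_M$ acts through $E^\times$.

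Suppose that $\xi\ne0$. The roots $\alpha$ of $M$ with $\xi(\alpha^\vee)\ge0$ define a proper parabolic subgroup $Q$ of $M$, with Levi factor $H\supset L$. After conjugating $(L,\sigma)$, we may assume that $Q$ and $L$ are standard. Then $\xi$ is $Q$-positive. For the rest of the proof, the notation of Section 2 refers to $Q\subset M$ in place of $P\subset G$; in particular $Q'=H'N'$. We have $\pi=I(\tau)$, where $\tau$ is induced from $\sigma$ to $H$. Both $\tau$ and $\sigma$ are generic by Lemma~\ref{whit}, and we identify $\Wh(\tau)$ with $\CC$. We shall prove:
\begin{gather}
\omega_\sigma(c)D(\tau)\in\cO\quad\text{for all }c\in A_H,\label{small}\\
D(\tau)\neq0\quad\text{and}\quad v(D(\tau))\in\QQ\,\xi(A).\label{size}
\end{gather}
These are contradictory. Indeed, $\xi$ kills the coroots of $H$, so $\QQ\,\xi(A)=\QQ\,\xi(A_H)\neq0$. By \eqref{small}, $v(D(\tau))$ is an upper bound for the group $\xi(A_H)$, and a non-zero subgroup of $\Theta$ has no upper bound in its rational span.

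\smallskip
\emph{Proof of \eqref{small}.} Let $\iota\colon\Gamma'\to\pi$ correspond to $1$ under $\Hom_M(\Gamma',\pi)=\Wh(\pi)\xrightarrow{\Omega}\CC$. By Lemma~\ref{dual}, $\Omega(\iota\Gamma')=f_\pi(E)$. So the $\cO$-span $\Lambda$ of $\iota\Gamma'$ is an $\cO[M]$-module with $\Omega(\Lambda)=\cO$.

Let $b_j$ be the scalars of Lemma~\ref{exp} for $\partial(\tau)$, and put $b=\omega_\sigma(a_0)$. Lemma~\ref{ineq} gives $v(b_j)>v(b)$ and $v(b)\le0$. Hence
\[\beta(Y)=\prod_j\frac{Y-b_j}{b}\in\cO[Y],\qquad\beta(b)\in\cO^\times.\]
The operator $t=\delta_{Q'}^{-1/2}(a)\pi(a)$ preserves $\Lambda$ and induces the action of $a$ on $r_{Q'}\pi$. Let $f\in\Lambda$. Since $\beta(a)$ kills $\partial(\tau)$, there is $f^\circ\in I^\circ(\tau)$ such that $\beta(t)f-f^\circ$ is a finite sum of vectors $nu-u$, with $n\in N'$ and $u\in\pi$. For large $k$,
\[\Omega(t^k(nu-u))=(\Psi(a^kna^{-k})-1)\,\Omega(t^ku)=0.\]
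A change of variable in the integral for $\Omega$ therefore gives, for large $k$,
\begin{align*}
\Omega(t^k\beta(t)f)=\Omega(t^kf^\circ)&=b^k\int_{N'}[f^\circ(w^{-1}n)]\,\Psi^{-1}(a^kna^{-k})\,dn\\
&=b^k\,[(\MM f^\circ)(1)]=b^k\beta(b)\,[(\MM f)(1)].
\end{align*}
The third equality is \eqref{int}, as the integrand has compact support. The last holds because $f\mapsto(\MM f)(1)$ factors through an $H'$-map $r_{Q'}\pi\to{}^w\tau$.

The left side lies in $\cO$, and $v(b^k\beta(b))\le0$. Thus $[(\MM f)(1)]\in\cO$ for every $f\in\Lambda$. Replacing $f$ by its translate under $wcw^{-1}g$, we get $\omega_\sigma(c)[(\MM f)(g)]\in\cO$ for all $c\in A_H$ and $g\in M$. By Lemma~\ref{whit}, $\omega_\sigma(c)\,\Omega'(\MM f)\in\cO$. Taking $f\in\Lambda$ with $\Omega(f)=1$ proves \eqref{small}.

\smallskip
\emph{Proof of \eqref{size}.} By \ref{C1} it suffices to treat each factor $D(\sigma_j)$. Let $\xi_j$ be the corresponding conjugate of $\xi$, let $\alpha$ be the simple root of $M_j$ outside $L_j$, and let $\nu$ be the homomorphism attached to $L_j\subset M_j$. Since $\xi$ is $Q$-positive,
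\[\theta=\xi_j(\alpha^\vee)/\nu(\alpha^\vee)\]
is a positive element of $\QQ\,\xi(A)$. The homomorphism $\xi_j-\theta\nu$ kills all coroots of $M_j$, so it is the restriction of $v\circ\eta$ for some unramified character $\eta$ of $M_j$. Choose $y=q^{-s}$ with $v(y)=\theta$, and write $\sigma_j=\sigma_0\otimes q^{-s\nu}\otimes\eta$. Then $D(\sigma_j)=D(y,\sigma_0)$, and $\omega_{\sigma_0}(A_{L_j})\subset\cO^\times$.

Lemma~\ref{cusp} and the inductive hypothesis, both applied to $L_j$, give $D(X,\sigma_0)\in\cK_\cO^\times$. Since $\cO$ is a domain, a divisor of an element of $\cS_\cO$ lies in $\cS_\cO$. So $D(X,\sigma_0)$ is a ratio of two elements of $\cS_\cO$. When such an element is evaluated at $y$, its lowest term has strictly smaller valuation than the others, so the value is non-zero with valuation in $\ZZ\theta$. This proves \eqref{size}.
\end{proof}

\subsection{Intertwining operators and local coefficients}
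We return to a maximal parabolic subgroup $P=MN$ of $G$.

\begin{proposition}\label{coeff}
There is $D\in\cK_E$ with $f_\pi(D)=D(X,\pi)$ for all $\pi\in\Pi$. For every co-Whittaker $R$-representation $\rho$ within the depth bound, there is a unique $R[X^{\pm1/e}][G]$-map $\MM\colon I(\rho_X)\to\cS_R^{-1}I'(\rho_X)$ satisfying \eqref{int}, and $\Omega'\circ\MM=f_\rho(D)\,\Omega$.
\end{proposition}

\begin{proof}
Take $\pi_1,\dots,\pi_h$ as in Lemma~\ref{embed}, and let $\mathcal C$ be the class of $E[M]$-subquotients of direct sums of copies of the $\pi_k$. It contains $\Gamma$ and $\Gamma'$, hence also every $\rho$ as in the statement and every $\pi\in\Pi$. Choose the cocharacter $\mu$ of Section~\ref{secjac} to be divisible by $e$. On all members of $\mathcal C$, the element $a_0$ acts as one unit $z\in E^\times$.

Index by $j$ the graded pieces of all the $\partial((\pi_k)_X)$ in Lemma~\ref{exp}. On the $j$-th piece $a$ acts by $b_jX^{n_j}$, where $n_j$ and $n_0=\nu(a_0)$ are integers and $n_j>n_0$ by Lemma~\ref{ineq}. By Proposition~\ref{key}, both $b_j$ and $b_j^{-1}$ are integral over the relevant $f_{\pi_k}(E)$. So $b_j$ is a root of the images of a monic polynomial $g_1\in E[Y]$ and of a polynomial $g_2\in E[Y]$ with constant term $1$. The polynomial $\beta_j=Y^{1+\deg g_2}g_1+g_2$ has both properties. Put
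\[\beta(Y)=\prod_j\beta_j(X^{-n_j}Y),\qquad s=\beta(zX^{n_0})=\prod_j\beta_j(zX^{n_0-n_j})\in\cS_E.\]

By construction $\beta(a)$ kills each $\partial((\pi_k)_X)$. By exactness it kills $\partial(V_X)$ for all $V\in\mathcal C$. In view of \eqref{seq}, it defines an $M'$-map $r_{P'}I(V_X)\to{}^w(V_X)$, equal to $s$ on the submodule ${}^w(V_X)$. Frobenius reciprocity turns this into a map
\[J\colon I(V_X)\to I'(V_X),\]
natural in $V\in\mathcal C$, such that $\MM=s^{-1}J$ satisfies \eqref{int}. For $V=\rho$ it is $R$-linear by naturality.

Conversely, an operator satisfying \eqref{int} gives an $M'$-map $\phi$ on $r_{P'}I(V_X)$ that is prescribed on ${}^w(V_X)$. It is determined by $s\phi=\beta(a)\circ\phi=\phi\circ\beta(a)$. This proves uniqueness. For $V=\pi\in\Pi$, the same argument at the values of $X$ where $f_\pi(s)\neq0$ shows that $\MM$ is the standard operator.

By Lemmas~\ref{whit} and~\ref{dual}, $\Omega$ identifies $\Wh(I(\Gamma'_X))$ with $\Wh(\Gamma'_X)$, which is free of rank one over $E[X^{\pm1/e}]$. So there is $d\in E[X^{\pm1/e}]$ such that
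\[\Omega'\circ J=d\,\Omega\]
for $V=\Gamma'$. Both sides are natural, and $I$ and $\Wh$ are exact, so this identity passes to direct sums and subquotients. It therefore holds for each $\pi_k$, which is a sum of images of $\Gamma'$, and then on all of $\mathcal C$. For $\pi\in\Pi$ it says that $f_\pi(d)=f_\pi(s)D(X,\pi)$, which lies in $\CC(X)$. Hence only integral powers of $X$ occur in $d$, and $D=d/s$ has the required properties.
\end{proof}

\subsection{Gamma factors}\label{secgamma}

\begin{proof}[Proof of Theorem~\ref{univ}]
Regard $\cK_E$ as a subring of $\prod_{\pi\in\Pi}\CC(X)$. It is stable under $X\mapsto X^i$ and $X\mapsto q^{-1}X^{-1}$. Let $\gamma_i$ be the element $(\gamma_{Sh}(X,\pi,r_i,\psi))_\pi$ of this product. We show that $\gamma_i\in\cK_E^\times$ by induction on $m$, simultaneously for all $(G,P,\Xi,\psi^{\pm1})$ giving the same Whittaker datum of $M$.

For $i\ge2$ this follows from \ref{C4}. Then \ref{C2} and Proposition~\ref{coeff} give
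\[\gamma_1^{-1}=\lambda(w_0,\psi)^{-1}D\prod_{i=2}^m\gamma_i(X^i)\in\cK_E,\]
where the product is empty if $m=1$. The same argument for the opposite parabolic subgroup gives $\overline{\gamma}_1^{\,-1}\in\cK_E$. By \ref{C3}, $\gamma_1=\overline{\gamma}_1(q^{-1}X^{-1})^{-1}$ lies in $\cK_E$ too. Thus all the $\gamma_i$ are units, and so is $D$ by \ref{C2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a bound for the depth of $\rho$, and put
\[D(X,\rho)=f_\rho(D),\qquad\gamma(X,\rho,r_i,\psi)=f_\rho(\gamma_i).\]
These are units of $\cK_R$. They do not depend on the bound, because $D$ and $\gamma_i$ are determined by their complex values.

Part (1) is Proposition~\ref{coeff}. Composing it with a surjective Whittaker functional on $\rho$ gives the equation that defines the inverse local coefficient in \cite{GK}. Since $\MM$ is unique, the two coefficients coincide.

Parts (2a) and (2c) follow from \eqref{frho}. In (2b), $\rho_{gen}$ is a quotient of $\Gamma\otimes_{E,f_\rho}\CC$, so $f_\rho=f_{\rho_{gen}}$.\footnote{Here $\CC$ is an $R_0$-algebra by inclusion. For another structure map the same statement holds with $\psi$, $\sqrt q$ and $\lambda(w_0,\psi)$ replaced by their images: Proposition~\ref{coeff} characterizes $D$ algebraically, and \ref{C2} and \ref{C4} determine the gamma factors from the local coefficients.} Finally, \ref{C2} and \ref{C3} are identities in $\cK_E$, and applying $f_\rho$ to them gives (3).
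\end{proof}

\begin{thebibliography}{DHKM24b}

\bibitem[AGI+24]{AGIKMS} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W.~Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

\bibitem[Art99]{Art} J.~Arthur, \emph{Endoscopic $L$-functions and a combinatorial identity}, Canad. J. Math. 51 (1999).

\bibitem[BZ77]{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BH03]{BH} C.~J.~Bushnell and G.~Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. 125 (2003).

\bibitem[CS80]{CS} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980).

\bibitem[Dat05]{Dat05} J.-F.~Dat, \emph{$\nu$-tempered representations of $p$-adic groups I: $\ell$-adic case}, Duke Math. J. 126 (2005).

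\bibitem[Dat09]{Dat09} J.-F.~Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu 8 (2009).

\bibitem[DHKM24a]{DHKMf} J.-F.~Dat, D.~Helm, R.~Kurinczuk and G.~Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. 37 (2024).

\bibitem[DHKM24b]{DHKMb} J.-F.~Dat, D.~Helm, R.~Kurinczuk and G.~Moss, \emph{Local Langlands in families: the banal case}, arXiv:2406.09283.

\bibitem[FS21]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GK26]{GK} J.~Girsch and R.~Kurinczuk, \emph{Langlands--Shahidi gamma factors and local transfer in families}, arXiv:2610.31615.

\bibitem[Han23]{Han} D.~Hansen, \emph{Beijing notes on the categorical local Langlands conjecture}, arXiv:2310.04533.

\bibitem[Hel16]{Helm} D.~Helm, \emph{Whittaker models and the integral Bernstein center for $\mathrm{GL}_n$}, Duke Math. J. 165 (2016).

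\bibitem[Lom15]{Lom} L.~A.~Lomel\'i, \emph{The Langlands--Shahidi method over function fields}, arXiv:1507.03625.

\bibitem[Mos16]{Moss} G.~Moss, \emph{Gamma factors of pairs and a local converse theorem in families}, Int. Math. Res. Not. (2016).

\bibitem[MT25]{MT} G.~Moss and J.~Trias, \emph{The universal Harish-Chandra $j$-function}, arXiv:2509.20169.

\bibitem[Sha81]{Sh81} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem[Sha90]{Sh90} F.~Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).

\bibitem[Wal03]{Wal} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\end{thebibliography}
\end{document}
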